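# On the cohomology with support of line bundles on complete symmetric varieties: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $X$ be the wonderful compactification of a symmetric space $G/H$, let $\mathcal L$ be a special line bundle on $X$, and let $C$ be a Białynicki-Birula cell of codimension $d$. Tchoudjem proved that the $\mathfrak g$-module $H^d_C(\mathcal L)$ has no finite-dimensional simple subquotient unless $C$ is centred in the closed orbit. We give a short proof of this theorem. It uses no description of the Picard group or of the isotropy groups on the boundary, and no reduction to an orbit closure. These are replaced by the relation $[\mathfrak h^\perp,\mathfrak h^\perp]\subseteq\mathfrak h$, extended by continuity to the total space of $\mathcal L$.

All varieties are defined over an algebraically closed field $\mathbf k$ of characteristic $0$.

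## Introduction

Suppose that a semisimple group $G$, with Lie algebra $\mathfrak g$, acts on a smooth projective variety $X$ paved by affine cells $C$. For a linearized line bundle $\mathcal L$, the Grothendieck–Cousin spectral sequence of [Kempf] computes the $G$-modules $H^i(X,\mathcal L)$ from the $\mathfrak g$-modules $H_C^{\operatorname{codim}C}(\mathcal L)$. Only finite-dimensional simple subquotients can survive, so one wants to know which cells produce any.

Tchoudjem used cohomology with support to treat compactifications of reductive groups [T1] and wonderful varieties of minimal rank [T2]. In those cases every cell is centred in a closed orbit. The complete symmetric varieties of [DCP] generally have other cells. The main theorem of [T3] (Theorem 1.1 below) says that these can be discarded when $\mathcal L$ is special. The Euler characteristic formula and the cohomology estimates of [T3, §8] rest on it.

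The proof in [T3] is the only earlier one we know. It uses:

- root data adapted to the involution, and the embedding of $\operatorname{Pic}X$ in the weight lattice (§§2–3);
- the fibration of each orbit closure over a flag variety, to find the weights of fibres and tangent spaces (§§4–6);
- a character computation on an orbit closure, with minimal coset representatives in the Weyl group (§7.1);
- a filtration theorem from [T1], to return from the orbit closure to $X$ (§7.2).

We keep the plan of [T3, §7.1]: multiply Kempf's character formula by the Weyl denominator, and show that no regular dominant exponent occurs. Lemma 5.3, which justifies this plan, is a version of [T3, Lemma 7.3] and is proved here in full.

The simplification comes from Lemma 3.1, a continuity argument of a few lines that replaces the first two items. It also controls the weights normal to an orbit. The character computation can therefore be done directly on $X$, where it reduces to one inequality, and the filtration theorem is not needed.

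The tensor used in Lemma 3.1 is the Cartan trivector. Its vanishing on symmetric spaces is known from the theory of $r$-matrix Poisson brackets (see [DG, §4] and [DS, §2]), and related Poisson structures on wonderful compactifications appear in [EL]. Our contribution is to apply this vanishing on the total space of a line bundle in order to find its weights.

## 1. Statement of the main result

### 1.1 Complete symmetric varieties

Let $G$ be a connected semisimple adjoint group, $\theta$ an involution of $G$, and $H=G^\theta$. Write $\mathfrak g,\mathfrak h$ for the Lie algebras and $\widehat G$ for the simply connected cover of $G$.

The wonderful compactification $X$ of $G/H$ has the following properties [DCP, Theorem 3.1]:

**i)** $X$ is a smooth projective $G$-variety with dense open orbit $G/H$;

**ii)** the boundary is a union of smooth prime divisors $D_1,\dots,D_r$ which meet transversally;

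**iii)** two points lie in the same orbit exactly when they lie on the same $D_i$;

**iv)** $F=D_1\cap\dots\cap D_r$ is the only closed orbit.

Nothing else about $X$ will be used.

### 1.2 Special invertible sheaves

**Definition.** An invertible sheaf on $X$ is *special* if one of its positive tensor powers is isomorphic to $\mathcal O_X(\sum a_iD_i)$, with $a_i\in\mathbb Z$.

Since $\widehat G$ is semisimple and simply connected, every invertible sheaf on $X$ has a unique $\widehat G$-linearization. In particular, isomorphisms of invertible sheaves are equivariant.

### 1.3 Cells and cohomology with support

Let $\nu$ be a one-parameter subgroup of $G$ with finitely many fixed points in $X$, and let $x$ be one of them. The *Białynicki-Birula cell with centre $x$* is
$$C=\{z\in X:\ \lim_{s\to0}\nu(s)z=x\}.$$
It is locally closed and isomorphic to an affine space [BB]. For an invertible sheaf $\mathcal L$, the groups $H^i_C(\mathcal L)$ are $\mathfrak g$-modules. A torus of $\widehat G$ that preserves $C$ acts on them rationally, and compatibly with $\mathfrak g$ [Kempf, Lemma 11.1].

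**Theorem 1.1** (Tchoudjem [T3, Theorems 1.1 and 7.1]). *Let $C\subseteq X$ be a Białynicki-Birula cell of codimension $d$ whose centre lies outside $F$. Then, for every special $\mathcal L$, no simple subquotient of the $\mathfrak g$-module $H^d_C(\mathcal L)$ is finite-dimensional.*

## 2. Maximal torus and roots adapted to a cell

Fix $\nu$, $x$ and $C$, and choose a maximal torus $T$ of $G$ containing the image of $\nu$. The connected group $T$ preserves the finite set $X^\nu$, so it fixes $x$ and preserves $C$.

Let $\mathfrak t$ be the Lie algebra of $T$, $\widehat T$ its preimage in $\widehat G$, and $\mathcal X$ the character lattice of $\widehat T$. Let $\Phi$ be the root system, $W$ the Weyl group, and $(\cdot,\cdot)$ a positive definite $W$-invariant form on $\mathcal X\otimes\mathbb Q$.

As $x$ is an isolated fixed point of $\nu$, no weight of $T_xX$ vanishes on $\nu$. Put $\zeta=N\nu+\nu'$, where $\nu'$ is a regular one-parameter subgroup of $T$ and $N\gg0$. Then $\zeta$ is regular, and it has the same sign as $\nu$ on each weight of $T_xX$.

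Call a weight $\gamma$ *positive* if $\langle\gamma,\zeta\rangle>0$. This defines $\Phi^+$, its half-sum $\rho$, and the dominant weights. We write $\gamma\ge\mu$ when $\gamma-\mu$ is a sum, possibly empty, of positive roots.

The isotropy algebra $\mathfrak g_x$ contains $\mathfrak t$, so it is the sum of $\mathfrak t$ and some root spaces. For $\alpha\in\Phi^+$, set
$$n_\alpha=\#\{\beta\in\{\alpha,-\alpha\}:\ \mathfrak g_\beta\not\subseteq\mathfrak g_x\}\in\{0,1,2\}.$$

## 3. Weights of special sheaves at a fixed point

Let $K$ be the Killing form of $\mathfrak g$, and let $\perp$ denote orthogonality for $K$. The space $\mathfrak h^\perp$ is the $(-1)$-eigenspace of $\theta$, so $[\mathfrak h^\perp,\mathfrak h^\perp]\subseteq\mathfrak h$. This relation persists at the boundary.

**Lemma 3.1.** *Let $Y$ be the total space of a special invertible sheaf $\mathcal L$. The isotropy algebra of every point $y\in Y$ satisfies*
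$$[\mathfrak g_y^\perp,\mathfrak g_y^\perp]\subseteq\mathfrak g_y.\tag{1}$$

**Proof:** The infinitesimal action $\mathfrak g\to T_yY$ has kernel $\mathfrak g_y$. Its transpose $T_y^*Y\to\mathfrak g^*\simeq\mathfrak g$, written $\xi\mapsto\bar\xi$, therefore has image $\mathfrak g_y^\perp$. The formula
$$\varphi(\xi_1,\xi_2,\xi_3)=K([\bar\xi_1,\bar\xi_2],\bar\xi_3)$$
defines a regular $\widehat G$-invariant section of $\bigwedge^3T_Y$. It vanishes at $y$ if and only if (1) holds.

Let $o$ be the base point of $G/H$. The rational section $1$ of $\mathcal O_X(\sum a_iD_i)$ is invariant and generates the fibre at $o$. Hence $\mathfrak h$ acts trivially on a positive power of $\mathcal L|_o$, and so on $\mathcal L|_o$ itself. Every $y$ above $o$ thus has $\mathfrak g_y=\mathfrak h$ and satisfies (1). By invariance, $\varphi$ vanishes above $G/H$. This open set is dense in $Y$, so $\varphi=0$. **Q.e.d.**

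**Lemma 3.2.** *Let $\mathcal L$ be special, and let $\lambda$ be the weight of $\widehat T$ on $\mathcal L|_x$. If $n_\alpha\ne1$, then $(\lambda,\alpha)=0$.*

**Proof:** Choose a nonzero $y\in\mathcal L|_x$. Then $\mathfrak g_y$ is the kernel of the action of $\mathfrak g_x$ on this line. The coroot of $\alpha$ spans $[\mathfrak g_\alpha,\mathfrak g_{-\alpha}]$, so we must show that this bracket lies in $\mathfrak g_y$.

If $n_\alpha=0$, it lies in $[\mathfrak g_x,\mathfrak g_x]\subseteq\mathfrak g_y$.

Suppose $n_\alpha=2$. A root space is orthogonal to $\mathfrak t$ and to every root space except its opposite. Hence $\mathfrak g_{\pm\alpha}\subseteq\mathfrak g_x^\perp\subseteq\mathfrak g_y^\perp$, and (1) applies. **Q.e.d.**

## 4. Tangent space at a fixed point

Let $I=\{i:x\in D_i\}$. For $i\in I$, let $\chi_i$ be the weight of $\mathcal O_X(D_i)|_x$. Let $\kappa$ be the sum of the weights of $T_xX$.

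**Lemma 4.1.** *Up to signs, the weights of $T_xX$ are the $\chi_i$, $i\in I$, together with each $\alpha\in\Phi^+$ repeated $n_\alpha$ times. Moreover, $\kappa$ and the $\chi_i$ are weights at $x$ of special sheaves.*

**Proof:** By ii) and iii), the orbit $Gx$ is open in the transversal intersection $\bigcap_{i\in I}D_i$. This gives an exact sequence of $T$-modules
$$0\to\mathfrak g/\mathfrak g_x\to T_xX\to\bigoplus_{i\in I}\mathcal O_X(D_i)|_x\to0,$$
and the first assertion follows.

The sheaves $\mathcal O_X(D_i)$ are special by definition, and $\kappa$ is the weight of $\det T_X$ at $x$. The Killing form is nondegenerate on $\mathfrak h^\perp\simeq\mathfrak g/\mathfrak h$, so it induces a nondegenerate quadratic form on the tangent bundle of $G/H$. The discriminant of this form trivializes $(\det T_X)^{\otimes2}$ outside $\bigcup D_i$. Hence $\det T_X$ is special. **Q.e.d.**

**Example:** In the variety of complete conics, let $x$ be the pair of lines $z_1z_2=0$, and take the standard simple roots $\alpha_1,\alpha_2$ of $\mathrm{PGL}_3$. The weights tangent to the orbit are $\pm\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$, so $n_{\alpha_1}=2$. The normal weight is $\alpha_1+2\alpha_2$. It is orthogonal to $\alpha_1$, as Lemma 3.2 predicts.

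## 5. Main theorem

We prove Theorem 1.1 in contrapositive form.

**Theorem 5.1.** *If $\mathcal L$ is special and some simple subquotient of $H^d_C(\mathcal L)$ is finite-dimensional, then $x\in F$.*

Let $R$ be the ring of formal sums $\sum c_\gamma e^\gamma$, with $\gamma\in\frac12\mathcal X$ and $c_\gamma\in\mathbb Z$, that have only finitely many nonzero terms in each half-space $\langle\gamma,\zeta\rangle\ge c$. Call a module $M=\bigoplus_{\gamma\in\mathcal X}M_\gamma$ *bounded* if its weight spaces are finite-dimensional and its character $[M]=\sum(\dim M_\gamma)e^\gamma$ lies in $R$.

For $\omega\in\mathcal X$ with $\langle\omega,\zeta\rangle\neq0$, let $|\omega|$ be the positive one of $\pm\omega$, and put
$$\delta(\omega)=e^{|\omega|/2}-e^{-|\omega|/2}.$$
This is a unit of $R$, with inverse $e^{-|\omega|/2}+e^{-3|\omega|/2}+\cdots$. The Weyl denominator is
$$\Delta=\prod_{\alpha\in\Phi^+}\delta(\alpha)=e^\rho\prod_{\alpha\in\Phi^+}(1-e^{-\alpha}).$$

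### 5.1 Computing the character

Split $T_xX=E_+\oplus E_-$ according to the signs of the weights. We use Kempf's general formula for a cell of a torus action [Kempf, Proposition 11.9]: as $\widehat T$-modules,
$$H^d_C(\mathcal L)\simeq\mathcal L|_x\otimes\operatorname{Sym}(E_+^*)\otimes\operatorname{Sym}(E_-)\otimes\det E_-.\tag{2}$$

**Remark:** We recall why (2) holds. The cell is smooth and affine. So, if $\mathcal N$ is its normal bundle, the filtration of $H^d_C(\mathcal L)$ by order of pole has quotients $\Gamma(C,\mathcal L\otimes\det\mathcal N\otimes\operatorname{Sym}^j\mathcal N)$, $j\ge0$. Filter each of these by order of vanishing at $x$. This second filtration is finite on every weight space, because $\nu$ contracts $C$ to $x$. Since $T_xC=E_+$ and $\mathcal N|_x=E_-$, the resulting graded module is the right side of (2).

**Proposition 5.2.** *Let $\mathcal L$ be any invertible sheaf, with weight $\lambda$ at $x$. Then $H^d_C(\mathcal L)$ is bounded, and*
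$$\Delta\cdot[H^d_C(\mathcal L)]=e^{\lambda+\kappa/2}\ \prod_{i\in I}\delta(\chi_i)^{-1}\prod_{\alpha\in\Phi^+}\delta(\alpha)^{1-n_\alpha}.\tag{3}$$

**Proof:** In (2), a weight $\omega$ of $E_+$ contributes the factor $1+e^{-\omega}+e^{-2\omega}+\cdots$, and a weight $\omega$ of $E_-$ contributes $e^\omega+e^{2\omega}+\cdots$. In both cases the factor is $e^{\omega/2}\delta(\omega)^{-1}\in R$. Take the product over the weights listed in Lemma 4.1, and multiply by $e^\lambda\Delta$. **Q.e.d.**

### 5.2 Detecting subquotients from the character

Let $L(\gamma)$ be the simple $\mathfrak g$-module of highest weight $\gamma\in\mathcal X$. We need one textbook fact [Humphreys, §§24.1–24.2]:

$(*)$ All exponents of $\Delta\cdot[L(\gamma)]$ lie in $W(\gamma+\rho)$, and the coefficient of $e^{\gamma+\rho}$ is $1$.

The induction below is the usual one for local composition series (compare [Kac, §9.6]).

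**Lemma 5.3.** *Let $M$ be a bounded $\mathfrak g$-module and let $\mu\in\mathcal X$ be dominant. If $L(\mu)$ is a subquotient of $M$, then $e^{\mu+\rho}$ occurs in $\Delta\cdot[M]$.*

**Proof:** Let $m(M)$ be the coefficient of $e^{\mu+\rho}$ in $\Delta\cdot[M]$. It is additive in exact sequences, and $m(L(\mu))=1$. So it suffices to show that $m\geq0$ on all bounded modules.

If $\gamma=\mu+\eta$ with $\eta$ a nonempty sum of positive roots, then
$$\|\gamma+\rho\|^2=\|\mu+\rho\|^2+2(\mu+\rho,\eta)+\|\eta\|^2>\|\mu+\rho\|^2,$$
so $m(L(\gamma))=0$ by $(*)$.

Now use induction on the finite number $\ell(M)=\sum_{\gamma\ge\mu}\dim M_\gamma$. If $\ell(M)=0$, then $m(M)=0$, by the second expression for $\Delta$. Otherwise choose a maximal weight $\gamma\ge\mu$ of $M$. A nonzero vector of weight $\gamma$ generates a highest weight module $M'$, which has a quotient $M'/M''\simeq L(\gamma)$. Both $M''$ and $M/M'$ have smaller $\ell$ than $M$. Therefore
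$$m(M)=m(M'')+m(L(\gamma))+m(M/M')\ge0.$$
**Q.e.d.**

### 5.3 Absence of finite-dimensional subquotients

**Proof of Theorem 5.1:** Let $\Psi$ be the set of roots orthogonal to the weights at $x$ of all special sheaves. It is the intersection of $\Phi$ with a subspace, so it is a root system, possibly empty, with positive system $\Psi^+=\Psi\cap\Phi^+$. Put $\sigma=\frac12\sum_{\alpha\in\Psi^+}\alpha$. Recall that $\langle\sigma,\beta^\vee\rangle=1$ for every simple root $\beta$ of $\Psi^+$. In particular, $(\alpha,\sigma)>0$ for all $\alpha\in\Psi^+$.

Suppose that $L(\mu)$, with $\mu$ dominant, is a subquotient of $H^d_C(\mathcal L)$. By Lemma 5.3, $\mu+\rho$ is a sum of exponents, one from each factor on the right of (3). These factors are of three kinds.

- The exponents of $e^{\lambda+\kappa/2}$ and of the $\delta(\chi_i)^{-1}$ are orthogonal to $\sigma$, because $\mathcal L$ is special and by Lemma 4.1.
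- If $\alpha\notin\Psi$, then $n_\alpha=1$ by Lemma 3.2, and the factor $\delta(\alpha)^{1-n_\alpha}$ equals $1$.
- If $\alpha\in\Psi^+$, the exponents of $\delta(\alpha)^{1-n_\alpha}$ have the form $c\alpha$ with $c\le(1-n_\alpha)/2$.

Taking the scalar product with $\sigma$, we obtain
$$(\mu+\rho-\sigma,\sigma)\le-\frac12\sum_{\alpha\in\Psi^+}n_\alpha\,(\alpha,\sigma).\tag{4}$$

The left side is nonnegative. Indeed, $\langle\mu+\rho,\beta^\vee\rangle\ge1=\langle\sigma,\beta^\vee\rangle$ for every simple root $\beta$ of $\Psi^+$, and $\sigma$ is a nonnegative combination of these roots. So (4) forces $n_\alpha=0$ for all $\alpha\in\Psi^+$. Thus $n_\alpha\le1$ for all $\alpha\in\Phi^+$.

The roots of the subalgebra $\mathfrak g_x$ therefore form a closed subset $P\subseteq\Phi$ with $P\cup(-P)=\Phi$. Such a subset contains a positive system [Bourbaki, VI, §1, no. 7, Proposition 20]. Hence $G_x$ contains a Borel subgroup, the orbit $Gx$ is complete, and $Gx=F$. **Q.e.d.**

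## 6. Application to arbitrary invertible sheaves

In §5.3, the assumption that $\mathcal L$ is special served only to give $(\lambda,\sigma)=0$. Keeping this term gives a statement for all invertible sheaves.

**Proposition 6.1.** *Let $\mathcal L$ be any invertible sheaf on $X$, with weight $\lambda$ at $x$. If $L(\mu)$, with $\mu$ dominant, is a subquotient of $H^d_C(\mathcal L)$, then*
$$(\lambda-\mu,\sigma)\ \ge\ \frac12\sum_{\alpha\in\Psi^+}n_\alpha\,(\alpha,\sigma).$$

**Proof:** The argument of §5.3 gives (4) with $(\lambda,\sigma)$ added on the right. It also gives $(\rho-\sigma,\sigma)\ge0$. **Q.e.d.**

**Example:** Theorem 1.1 can fail for a sheaf that is not special. The wonderful compactification of $\mathrm{PGL}_3/\mathrm{GL}_2$ is $X=\mathbb P(\mathbf k^3)\times\mathbb P((\mathbf k^3)^*)$. Take $\nu(s)=\operatorname{diag}(s^2,s,1)$ and $p=[e_3^*]$. The point $x=([e_3],p)$ lies in the open orbit, and its cell is $C=\mathbb A^2\times\{p\}$. The module
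$$H^2_C(\mathcal O(0,-3))=\mathbf k[\mathbb A^2]\otimes H^2_{\{p\}}(\mathcal O(-3))$$
contains $1\otimes H^2_{\{p\}}(\mathcal O(-3))$, which maps onto the trivial module $H^2(\mathbb P^2,\mathcal O(-3))$. Here $\Psi=\Phi$, $\mu=0$ and $\lambda=\alpha_1+2\alpha_2=\frac12\sum n_\alpha\alpha$, so equality holds in Proposition 6.1.
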